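\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\title[Calibrated foliations and Schoen's conjecture]{Calibrated foliations of asymptotically flat ends and Schoen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of He, Shi and Yu that, far from a coordinate hyperplane, an asymptotically flat end is foliated by area-minimizing hypersurfaces. The manifold admits a $1$-Lipschitz map, isometric near infinity, to a nearly Euclidean $\R^n$. The contraction principle foliates the target by minimal graphs, and the resulting calibration pulls back. The proof works for all $n\ge4$ and uses no existence or regularity theory for the Plateau problem. We also prove their two applications, on free boundary minimizers in large cylinders and on Schoen's conjecture, by a direct comparison with coordinate disks.
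\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schoen conjectured that Euclidean space is the only asymptotically flat (AF) manifold of nonnegative scalar curvature containing a noncompact area-minimizing boundary. In dimension three this is a theorem of Chodosh and Eichmair \cite[Theorem 1.6]{CCE16}. For $4\le n\le 7$ it holds under additional hypotheses \cite{Car16,EK23} but fails in general. Indeed, by an observation of Schoen and Yau \cite{SY79b} recorded in \cite{EK23}, there are area-minimizing hypersurfaces asymptotic to any coordinate hyperplane. He, Shi and Yu \cite[Theorem 1.1]{HSY24} showed that the distant ones form a foliation. Our main purpose is to give a simple proof of their theorem, in the following form. We write $x=(y,z)\in\R^{n-1}\times\R$, $S_t=\{z=t\}$ and $\la y\ra=(1+|y|^2)^{1/2}$. The other terms are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:foliation}
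Let $n\ge4$, and let $E$ be an AF end of $(M^n,g)$ of order $\tau\in(1,n-2]$ with $k$ derivatives, where $2\le k\le\infty$. There are $t_0>0$ and area-minimizing hypersurfaces $\Sigma_t\subset M$, $|t|\ge t_0$, with the following properties.
\begin{enumerate}
\item $\Sigma_t$ lies in $E$ and is the graph $z=u_t(y)$ of a smooth function on $\R^{n-1}$.
\item For each $\epsilon>0$ and each integer $0\le j\le k$ there is a constant $C$, independent of $t$, such that $|D^j(u_t-t)|\le C\la y\ra^{1-\tau-j+\epsilon}$.
\item $\Sigma_t$ is the only area-minimizing hypersurface asymptotic to $S_t$. The $\Sigma_t$ with $|t|>t_0$ form a $C^1$ foliation of an open set containing $\{|z|\ge2t_0\}$. The foliation is $C^\infty$ if $k=\infty$.
\end{enumerate}
\end{theorem}

The theorem in \cite{HSY24} is the case $n\le7$, $\tau>\frac{n-1}2$, $k=\infty$. Its statement allows countably many exceptions to uniqueness, and we need none. We have made explicit two conventions that are implicit there. The definition of an AF manifold in \cite{HSY24} displays only two derivatives and puts no upper bound on $\tau$, but the proofs differentiate the metric repeatedly and derive the decay rate for $\tau\le n-2$. The Appendix shows that (2) is false without either convention. With only two derivatives we obtain (2) for $j\le2$ and a $C^1$ foliation, which is the regularity of the foliation stated in \cite{HSY26}. Since $\tau$ can always be lowered, (1) and (3) hold for every $\tau>1$. The papers \cite{HSY24,HSY26} also discuss hypersurfaces asymptotic to $S_t$ for bounded $t$, which we do not consider.

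The applications in \cite{HSY24} concern the cylinders $C_R=M\setminus\{x\in E:|y|\ge R\}$. Let $\mathcal F_R$ be the class of hypersurfaces $\partial\Omega\cap C_R$, where $\Omega$ is a set of locally finite perimeter that contains $C_R\cap\{z\le-L\}$ and misses $C_R\cap\{z\ge L\}$ for some $L$.

\begin{theorem}\label{thm:drift}
Let $n\ge4$, and let $E$ be an AF end of order $\tau>\max\{\frac{n-1}2,n-3\}$ with integrable scalar curvature and positive mass. For every compact $K\subset M$ and all sufficiently large $R$, no hypersurface of least area in $\mathcal F_R$ meets $K$.
\end{theorem}

This contains \cite[Theorem 1.2]{HSY24}, where it is assumed in addition that $n\le7$ and that the scalar curvature is nonnegative. It implies the version of Schoen's conjecture proved in \cite[Theorem 1.4]{HSY24}, which uses the following notion from that paper.

\begin{definition}
A hypersurface $\Sigma$ is \emph{globally minimizing} if, for some sequence $R_i\to\infty$, it is transverse to $\partial C_{R_i}$ and $\Sigma\cap C_{R_i}$ has least area in $\mathcal F_{R_i}$.
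\end{definition}

\begin{theorem}\label{thm:schoen}
Let $(M^n,g)$, $4\le n\le7$, be a complete AF manifold of order $\tau>\max\{\frac{n-1}2,n-3\}$ with nonnegative, integrable scalar curvature. If $M$ contains a globally minimizing hypersurface, then it is isometric to $\R^n$.
\end{theorem}

In \cite{HSY24} the leaves are limits of solutions to Plateau problems. These are controlled by curvature estimates, the Michael--Simon inequality, Moser iteration and the asymptotic analysis of \cite{EK23}. Uniqueness and differentiability in $t$ are then proved separately. The extension to all dimensions and arbitrary ends in \cite{HSY25,HSY26} adds density estimates and Allard's theorem to this scheme.

We construct the foliation first and deduce minimality from it. For a metric close to the Euclidean one, the contraction principle gives a foliation of all of $\R^n$ by minimal graphs, and such a foliation calibrates its leaves. The difficulty on $M$ is that a competitor may pass through the core, where there is no foliation. We remove it by collapsing the core to a point. If this is done over a long range of radii, lengths grow by a factor close to $1$, and a slight shrinking of the target metric compensates for that. Projecting along the normal lines of the foliation then gives an area-nonincreasing retraction of $M$ onto each distant leaf. Both minimality and uniqueness follow from these retractions.

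For Theorem \ref{thm:drift}, we show that a minimizer in $\mathcal F_R$ concentrates near a height at which the area of the coordinate disks is within a constant of its infimum. If the mass is positive, this area is concave on large scales as a function of the height, so the height cannot stay bounded.

Several of the ideas are classical. Minimal foliations serve as calibrations in \cite{BDG69}; see also \cite{HL82}. Area-nonincreasing retractions are used by Lawlor \cite{Law91}. Local minimal foliations are obtained by perturbation in \cite{Whi87} and \cite[Proposition 5.7]{BST21}. The effect of the mass on the areas of coordinate disks underlies the proof of the positive mass theorem in \cite{SY79a,Sch89}, and Lemma \ref{lem:height} is an isoperimetric argument in the style of De Giorgi. The ingredients that we have not found in earlier work on this problem are the reduction in Lemma \ref{lem:collapse} and the comparison in Section \ref{sec:schoen}.

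Section \ref{sec:prelim} fixes notation and states the linear result that we use. Theorem \ref{thm:foliation} is proved in Section \ref{sec:foliation}. Theorems \ref{thm:drift} and \ref{thm:schoen} are proved in Section \ref{sec:schoen}, which is independent of Section \ref{sec:foliation}. The Appendix contains two examples.

\section{Preliminary}\label{sec:prelim}

Throughout, $(M^n,g)$ is a smooth connected Riemannian manifold without boundary, $m=n-1\ge3$, and $\bar g$ is the Euclidean metric. The indices $a,b$ run from $1$ to $m$, and repeated indices are summed.

\begin{definition}
An open set $E\subset M$, identified by a chart with $\{x\in\R^n:|x|>1\}$, is an \emph{AF end of order $\tau$ with $k$ derivatives} if the sets $\{|x|\ge r\}$, $r>1$, are closed in $M$ and
\[
\partial^j(g-\bar g)=O(|x|^{-\tau-j})\qquad\text{for all integers }0\le j\le k.
\]
If $k$ is not mentioned, then $k=2$. We call $M$ an \emph{AF manifold} if the complement of a compact set is a finite union of AF ends.
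\end{definition}

Except in Theorem \ref{thm:schoen}, nothing is assumed about $M\setminus E$. We put $M_r=M\setminus\{x\in E:|x|\ge r\}$. If $\tau>\frac{n-2}2$ and the scalar curvature is integrable on $E$, the mass of $E$ is
\[
\mass=\frac1{2m|\mathbb S^m|}\lim_{r\to\infty}\int_{|x|=r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x_j}{r}.
\]

\begin{definition}
A properly embedded hypersurface $\Sigma$ is \emph{area-minimizing} if $\mathcal H^m(\Sigma\cap K)\le\mathcal H^m(\Sigma'\cap K)$ whenever $K$ is compact and $\Sigma'$ agrees with $\Sigma$ outside $K$. The competitor $\Sigma'$ may be any locally finite Lipschitz cycle modulo $2$, so it need not be smooth, orientable or homologous to $\Sigma$. We call $\Sigma$ \emph{asymptotic to $S_t$} if, outside a compact set, it is the graph over the complement of a ball in $\R^m$ of a function tending to $t$.
\end{definition}

Fix $p>m$ and put $\alpha=1-m/p$. For $\beta>0$, let $X_\beta$ and $Y_\beta$ be the Banach spaces of functions on $\R^m$ with the norms
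\[
\|v\|_{X_\beta}^p=\sum_{j=0}^2\int\la y\ra^{(\beta+j)p-m}|D^jv|^p\,dy,\qquad
\|v\|_{Y_\beta}^p=\int\la y\ra^{(\beta+2)p-m}|v|^p\,dy .
\]
Note that $\la y\ra^{-\tau-1}\in Y_\beta$ if $\beta<\tau-1$. Given $y_0\in\R^m$, put $r=\la y_0\ra/2$ and $w(\eta)=r^{-1}v(y_0+r\eta)$. Morrey's inequality on the unit ball gives
\begin{equation}\label{eq:morrey}
\|w\|_{C^{1,\alpha}(B_1)}\le Cr^{-1-\beta}\|v\|_{X_\beta},\qquad\text{hence}\qquad
\la y\ra^\beta|v|+\la y\ra^{\beta+1}|Dv|\le C\|v\|_{X_\beta}.
\end{equation}
Apart from interior elliptic regularity \cite{GT01}, the proof of Theorem \ref{thm:foliation} needs only one result from linear theory.

\begin{lemma}[McOwen \cite{McO79}]\label{lem:laplace}
If $0<\beta<m-2$, the Euclidean Laplacian $\Delta:X_\beta\to Y_\beta$ is an isomorphism.
\end{lemma}

\section{Construction of the area-minimizing foliation}\label{sec:foliation}

\subsection{Constructing minimal graphs}

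We begin with nearly Euclidean metrics on $\R^n$.

\begin{proposition}\label{prop:graphs}
Let $1<\tau\le n-2$. There is $\delta=\delta(n,\tau)>0$ with the following property. Let $\tilde g=\bar g+h$ be a smooth metric on $\R^n$, AF of order $\tau$ with $k$ derivatives, such that
\begin{equation}\label{eq:small}
|h|+\la x\ra|\partial h|+\la x\ra^2|\partial^2h|\le\delta\la x\ra^{-\tau}.
\end{equation}
Then there are smooth functions $u_t$ on $\R^m$, $t\in\R$, whose graphs $L_t$ are $\tilde g$-minimal, which satisfy the estimates in Theorem \ref{thm:foliation}(2), and for which
\begin{equation}\label{eq:monotone}
|u_t-t|\le1,\qquad\tfrac12\le\partial_tu_t\le2 .
\end{equation}
Both $u_t(y)$ and $Du_t(y)$ are $C^1$ in $(y,t)$, and they are $C^\infty$ if $k=\infty$.
\end{proposition}

\begin{proof}
The graph of $u$ is the zero set of $z-u(y)$, whose differential is $\xi=(-Du,1)$. Put $P^{ij}=\tilde g^{ij}-\xi^i\xi^j/|\xi|^2$, where indices are raised and the norm is taken with $\tilde g$. The graph is minimal if and only if $P^{ij}\nabla_i\nabla_j(z-u)=0$ along it, that is,
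\begin{equation}\label{eq:mse}
\Delta u=A^{ab}D_{ab}u+B,\qquad A^{ab}=\delta^{ab}-P^{ab},\quad B=-P^{ij}\tilde\Gamma_{ij}^l\xi_l .
\end{equation}
We regard $A$ and $B$ as functions of $(y,z,\xi)$. Here $A$ is a smooth function of $(h,Du)$ that vanishes at $(0,0)$, and $B$ is linear in $\partial h$ with coefficients smooth in $(h,Du)$. So for $|Du|\le1$ and all $z$, \eqref{eq:small} gives
\begin{equation}\label{eq:coeff}
\begin{gathered}
|A|\le C(\delta\la y\ra^{-\tau}+|Du|),\qquad|\partial_zA|\le C\delta,\qquad|\partial_\xi A|\le C,\\
|B|+|\partial_zB|+|\partial_\xi B|\le C\delta\la y\ra^{-\tau-1}.
\end{gathered}
\end{equation}

\emph{Existence.} Fix $\beta$ with $\max\{0,\tau-2\}<\beta<\tau-1$; then $\beta<m-2$. Let $N(t,v)$ be the right-hand side of \eqref{eq:mse} for $u=t+v$. By \eqref{eq:morrey}, \eqref{eq:coeff} and dominated convergence, $N$ is a $C^1$ map from $\R$ times a small ball of $X_\beta$ to $Y_\beta$. For $\|v\|_{X_\beta}\le\sqrt\delta$, the same bounds give
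\[
\|N\|_{Y_\beta}+\|\partial_tN\|_{Y_\beta}\le C\delta,\qquad\|\partial_vN\|_{X_\beta\to Y_\beta}\le C\sqrt\delta ,
\]
with $C$ independent of $t$ and $\delta$. If $\delta$ is small, Lemma \ref{lem:laplace} shows that $v\mapsto\Delta^{-1}N(t,v)$ is a contraction of the ball $\|v\|_{X_\beta}\le\sqrt\delta$. By the implicit function theorem its fixed point $v_t$ is $C^1$ in $t$, and
\[
\|v_t\|_{X_\beta}+\|\partial_tv_t\|_{X_\beta}\le C\delta .
\]
Then $u_t=t+v_t$ solves \eqref{eq:mse}, is smooth by elliptic regularity, and satisfies \eqref{eq:monotone} by \eqref{eq:morrey}.

\emph{Decay.} Let $\beta\le\gamma<\tau-1$. Along $L_t$ we have $|A|\le C\la y\ra^{-1}$. Since $\gamma<\beta+1$, it follows that $N(t,v_t)$ is bounded in $Y_\gamma$. By Lemma \ref{lem:laplace} for the weights $\gamma$ and $\beta$, $v_t$ is bounded in $X_\gamma$, uniformly in $t$.

Rescale $v_t$ about $y_0$ as in \eqref{eq:morrey}. The rescaled function $w$ has $C^{1,\alpha}$ norm $O(r^{-1-\gamma})$ and solves the uniformly elliptic equation $P^{ab}D_{ab}w=rB$. As functions of $(\eta,w,Dw)$, the coefficients $P^{ab}$ are $O(1)$ and $rB$ is $O(r^{-\tau})$, and so are their derivatives of each order less than $k$. Repeated use of the Schauder estimates gives $\|w\|_{C^{j,\alpha}(B_{1/2})}\le Cr^{-1-\gamma}$ for $j\le k$. Thus $|D^jv_t|\le C\la y\ra^{-\gamma-j}$, and $\gamma$ may be taken arbitrarily close to $\tau-1$.

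\emph{Regularity in $(y,t)$.} The map $t\mapsto v_t$ is $C^1$ with values in $C^1(\R^m)$ and is bounded in $C^{2,\alpha}_{\mathrm{loc}}$. So $D^2u_t(y)$ is jointly continuous, and $u_t(y)$ and $Du_t(y)$ are $C^1$. If $k=\infty$, all $(z,\xi)$-derivatives of $A$ are bounded and all those of $B$ are $O(\la y\ra^{-\tau-1})$. Hence $N$ and $t\mapsto v_t$ are $C^\infty$. Therefore $(\partial_t^{2j}+\Delta^j)u$ is locally bounded for every $j$. These operators are elliptic on $\R^m\times\R$, so $u$ is smooth.
\end{proof}

\subsection{Collapsing the core}

The next lemma reduces an arbitrary AF end to the case just treated.

\begin{lemma}\label{lem:collapse}
Let $E$ be an AF end of order $\tau>0$, and let $\delta>0$. For all large $\lambda$ there are a smooth metric $\tilde g$ on $\R^n$ and a smooth map $\Phi:M\to\R^n$ such that:
\begin{enumerate}
\item $\Phi^*\tilde g\le g$ on all of $M$;
\item $\Phi(M_{2\lambda})\subset B_{2\lambda}$, while $\Phi(x)=x$ and $\tilde g=g$ for $|x|\ge2\lambda$;
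\item $h_{ij}(x)=\tilde g_{ij}(\lambda x)-\delta_{ij}$ satisfies \eqref{eq:small}.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$. Define
\[
\Phi(x)=\zeta\Big(\frac{\log|x|}{\log\lambda}\Big)x\quad\text{on }E,\qquad\Phi=0\quad\text{on }M\setminus E .
\]
Then $\Phi$ vanishes on $M_{\sqrt\lambda}$, is the identity for $|x|\ge\lambda$, and maps $M_\lambda$ into $B_\lambda$. The Euclidean operator norm of $d\Phi$ is at most $1+C/\log\lambda$, and $g\ge(1-C\lambda^{-\tau/2})\bar g$ for $|x|\ge\sqrt\lambda$. Hence there are constants $\theta=\theta(\lambda)$, tending to $1$ as $\lambda\to\infty$, such that
\begin{equation}\label{eq:short}
\theta\,\Phi^*\bar g\le g\qquad\text{on }M .
\end{equation}
Put
\[
\tilde g=(1-\chi)\,\theta\bar g+\chi g,\qquad\chi(x)=\zeta\big(|x|/(2\lambda)\big).
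\]
On $B_\lambda$ we have $\tilde g=\theta\bar g$, so on $M_\lambda$ assertion (1) is \eqref{eq:short}. For $|x|\ge\lambda$, \eqref{eq:short} reads $\theta\bar g\le g$, so $\tilde g\le g$ there. This proves (1), and (2) is clear. Finally, \eqref{eq:small} holds with $C(|1-\theta|+\lambda^{-\tau})$ in place of $\delta$, which gives (3).
\end{proof}

\subsection{The foliation structure, minimality and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:foliation}]
Take $\delta$ from Proposition \ref{prop:graphs} and apply Lemma \ref{lem:collapse}. After replacing $x$ by $x/\lambda$ and the metrics by $\lambda^{-2}g$ and $\lambda^{-2}\tilde g$, we may assume that $\lambda=1$. Let $L_t$ be the graphs given by the proposition.

By \eqref{eq:monotone}, the map $(y,t)\mapsto(y,u_t(y))$ is a $C^1$ diffeomorphism of $\R^n$, and it is smooth if $k=\infty$. So the $L_t$ are the level sets $\{f=t\}$ of a $C^1$ function $f$ with $|f-z|\le1$ and $\partial_zf\ge\frac12$. Put $F=f\circ\Phi$. Since $|F|<3$ on $M_2$, the map $\Phi$ is the identity and an isometry on $\{|F|>3\}$. For $|t|>3$ we set
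\[
\Sigma_t=\{F=t\}=L_t\subset E .
\]
With $t_0=4$, assertions (1), (2) and the statement about the foliation now follow. It remains to prove minimality and uniqueness.

\emph{A retraction onto $\Sigma_t$.} Let $\nu$ be the upward unit normal field of the foliation of $(\R^n,\tilde g)$. It is $C^1$, and $\divv\nu=0$ because the leaves are minimal. Its flow $\varphi_s$ is complete and preserves both $\nu$ and the volume form. It therefore preserves $\omega=\iota_\nu\,d\mathrm{vol}_{\tilde g}$, which restricts to the area form on each leaf.

Since $\nu(f)=|\nabla f|$ has a positive lower bound, each flow line crosses $L_t$ exactly once, transversally. This defines a $C^1$ retraction $\pi_t(x)=\varphi_{s(x)}(x)$ of $\R^n$ onto $L_t$. From $d\pi_t=d\varphi_s+\nu\otimes ds$ and $\iota_\nu\omega=0$ we get $\pi_t^*\omega=\omega$.

For $|t|>3$, consider the retraction $\Pi_t=\pi_t\circ\Phi:M\to\Sigma_t$. By Lemma \ref{lem:collapse}(1), its Jacobian on a tangent hyperplane with orthonormal basis $e_1,\dots,e_m$ satisfies
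\begin{equation}\label{eq:jacobian}
J\Pi_t=|\omega(\Phi_*e_1,\dots,\Phi_*e_m)|\le1 .
\end{equation}
At points of $\{|F|>3\}$, equality holds only if the hyperplane is tangent to the leaf.

\emph{Minimality.} Suppose that $\Sigma'$ agrees with $\Sigma_t$ outside a compact set $K$. The map $\Pi_t:\Sigma'\to\Sigma_t$ is the identity outside $K$, so it has degree one modulo $2$ and is onto. Hence $\Pi_t(\Sigma'\cap K)\supset\Sigma_t\cap K$. The area formula and \eqref{eq:jacobian} give $\mathcal H^m(\Sigma_t\cap K)\le\mathcal H^m(\Sigma'\cap K)$.

\emph{Uniqueness.} Let $\Sigma'$ be area-minimizing and asymptotic to $S_t$, say with $t>3$. A compact component could be discarded, so $\Sigma'$ is connected. By (2), $F\to t$ at infinity along $\Sigma'$.

Let $s>3$, $s\ne t$. Put $U=\{F<s\}$ if $s<t$, and $U=\{F>s\}$ if $s>t$. Then $\Sigma'\cap U$ has compact closure. The map that equals $\Pi_s$ on $U$ and the identity elsewhere is locally Lipschitz, and it carries $\Sigma'$ to a competitor. Since $\Sigma'$ is minimizing, equality holds in \eqref{eq:jacobian} for $\Pi_s$ along $\Sigma'\cap U$.

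Letting $s$ vary, we see that $F|_{\Sigma'}$ is locally constant on the open set $\{F>3,\ F\ne t\}$. So it takes only countably many values there. But $F(\Sigma')$ is an interval whose closure contains $t$. Hence $F\equiv t$ on $\Sigma'$, and $\Sigma'=\Sigma_t$.
\end{proof}

\section{On Schoen's conjecture}\label{sec:schoen}

Assume the hypotheses of Theorem \ref{thm:drift}. After lowering $\tau$ we have
\[
\max\{m/2,\,m-2\}<\tau<m-1 .
\]
Fix a smooth metric $\hat g=\bar g+h$ on $\R^n$ that equals $g$ for $|x|\ge2$, and put $q=\det(\hat g_{ab})^{1/2}-1$. Let $D_R=\{|y|<R\}\subset\R^m$. The $\hat g$-area of $D_R\times\{t\}$ is
\[
\A_R(t)=\int_{D_R}(1+q(y,t))\,dy .
\]
In this section integrals and the measure $|\cdot|$ are Euclidean. The mass enters only through the first lemma.

\begin{lemma}\label{lem:disks}
For each $L>0$, we have $\min_{|t|\le L}\A_R(t)-\inf\A_R\to\infty$ as $R\to\infty$.
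\end{lemma}

\begin{proof}
The function $\mathcal R=\partial_i\partial_jh_{ij}-\partial_j\partial_jh_{ii}$ differs from the scalar curvature of $\hat g$ by $O(\la x\ra^{-2\tau-2})$, and $2\tau+2>n$. So $\mathcal R$ is integrable, and $\int_{\R^n}\mathcal R=2m|\mathbb S^m|\mass$ by the divergence theorem. Write $q=\frac12h_{aa}+Q$, where $\partial^jQ=O(\la x\ra^{-2\tau-j})$ for $j\le2$. Then $\partial_z^2Q$ is integrable on $\R^n$, with integral zero. The two terms $\partial_z^2h_{nn}$ in $\mathcal R$ cancel, so
\[
\partial_z^2q=-\tfrac12\mathcal R+\partial_z^2Q+\partial_aZ_a\qquad\text{with }Z_a=O(\la x\ra^{-\tau-1}).
\]
Because $\tau>m-2$, the last term integrates to zero over each horizontal hyperplane, and $\A_R''$ converges uniformly to $\kappa(t)=\int_{\R^m}\partial_z^2q(y,t)\,dy$. By Fubini's theorem, $\kappa\in L^1(\R)$ and $\int\kappa=-m|\mathbb S^m|\mass<0$. For every $T>0$,
\begin{align*}
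2\big(\A_R(t)-\inf\A_R\big)&\ge2\A_R(t)-\A_R(t+T)-\A_R(t-T)\\
&=-T\int_\R\Big(1-\frac{|s-t|}T\Big)_+\A_R''(s)\,ds .
\end{align*}
Let $R\to\infty$ and then $T\to\infty$. The last integral tends to $\int\kappa<0$, uniformly for $|t|\le L$.
\end{proof}

From now on $R$ is large and $\partial\Omega\cap C_R$ has least area in $\mathcal F_R$. As usual, $\partial\Omega$ is the support of the perimeter measure. The constants $c,C>0$ are independent of $R$ and $\Omega$. We use the Gauss--Green, slicing and isoperimetric theorems for sets of finite perimeter \cite{Mag12}. Let $\mu(r)$ be the $g$-perimeter of $\Omega$ in $M_r\cap C_R$.

\begin{lemma}\label{lem:growth}
For $r\ge2$ we have $\mu(r)\le Cr^m$. If $\mu(r_0)>0$ for some $r_0\ge2$, then $\mu(r)\ge c(r-r_0)^m$ for $r_0\le r\le R$.
\end{lemma}

\begin{proof}
Comparison with $\Omega\setminus M_r$ and $\Omega\cup M_r$ gives, for almost every $r$,
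\[
\mu(r)\le C\min\big\{|\partial M_r\cap C_R\cap\Omega|,\ |(\partial M_r\cap C_R)\setminus\Omega|\big\}\le Cr^m .
\]
For almost every $r<R$, the perimeter of $\Omega\cap\partial M_r$ in the sphere $\partial M_r$ is at most $C\mu'(r)$. The isoperimetric inequality on the sphere then gives $\mu\le C(\mu')^{m/(m-1)}$. So the nondecreasing function $\mu^{1/m}$ has derivative at least $c$ almost everywhere on $(r_0,R)$.
\end{proof}

Regard $\Omega\cap\{|x|>2\}$ as a subset of $D_R\times\R$. Let $\chi$ be its characteristic function, $\Gamma$ its reduced boundary in $D_R\times\R$, and $\nu=(\nu',\nu_n)$ its Euclidean outer normal. Comparing $\Omega$ with the sets $\{|x|>2,\ z<t\}$, and using Lemma \ref{lem:growth} with $2\tau>m$, we obtain
\begin{equation}\label{eq:upper}
\mathcal H^m_{\hat g}(\Gamma)\le\inf\A_R+C,\qquad\int_\Gamma\la x\ra^{-2\tau}\le C .
\end{equation}
For smooth $\phi$ and large $L$, the Gauss--Green formula for the field $\phi e_n$, which is tangent to the wall of the cylinder, reads
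\begin{equation}\label{eq:gauss}
\int_\Gamma\phi\,\nu_n=\int_{D_R}\phi(y,-L)\,dy+\int_{-L}^\infty\int_{D_R}\chi\,\partial_z\phi\,dy\,dz .
\end{equation}
In particular $\int_\Gamma\nu_n=|D_R|$, so
\[
\E:=|\Gamma|-|D_R|=\int_\Gamma(1-\nu_n)=\frac12\int_\Gamma|\nu-e_n|^2 .
\]
For Borel functions $\phi\ge0$ we also have the slicing formula
\begin{equation}\label{eq:slice}
\int_\R\Big(\int_{D_R}\phi\,|D_y\chi(\cdot,z)|\Big)dz=\int_\Gamma\phi\,|\nu'|\le\int_\Gamma\phi\,|\nu-e_n| .
\end{equation}

\begin{lemma}\label{lem:excess}
Put $\psi(z)=(\A_R(z)-\inf\A_R)/|D_R|$. Then $\E+\int_\Gamma\psi(z)\le C$.
\end{lemma}

\begin{proof}
The $\hat g$-area element of $\Gamma$ is $(\det\hat g)^{1/2}(\hat g^{ij}\nu_i\nu_j)^{1/2}$ times the Euclidean one. This factor equals $1+q$ when $\nu=e_n$, and its Lipschitz constant on the unit sphere is $O(\la x\ra^{-\tau})$. It is therefore $1+q\nu_n+O(\la x\ra^{-\tau}|\nu-e_n|)$. By \eqref{eq:upper} and the Cauchy--Schwarz inequality, $\int_\Gamma\la x\ra^{-\tau}|\nu-e_n|\le C\sqrt\E$. Hence
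\begin{equation}\label{eq:expand}
\mathcal H^m_{\hat g}(\Gamma)\ge\E+\int_\Gamma(1+q)\nu_n-C\sqrt\E .
\end{equation}

We next replace $q$ by its mean $\bar q(z)$ over $D_R\times\{z\}$. Let $\bar\chi(z)$ be the mean of $\chi$. By \eqref{eq:gauss},
\[
\int_\Gamma(q-\bar q)\nu_n=\int_\R\int_{D_R}(\chi-\bar\chi)\,\partial_zq\,dy\,dz .
\]
For $\phi\in W^{1,1}(D_R)$ with mean $\bar\phi$, one has $|\phi(y)-\bar\phi|\le C(m)\int_{D_R}|y-y'|^{1-m}|D\phi(y')|\,dy'$ almost everywhere \cite[Lemma 7.16]{GT01}. Since $1<\tau+1<m$, we also have
\[
\int_{\R^m}|y-y'|^{1-m}\la(y,z)\ra^{-\tau-1}dy\le C\la(y',z)\ra^{-\tau}.
\]
Together these give $\int_{D_R}|\phi-\bar\phi|\la x\ra^{-\tau-1}\le C\int_{D_R}\la x\ra^{-\tau}|D\phi|$ for each fixed $z$. By approximation this holds for $\phi=\chi(\cdot,z)$. Using \eqref{eq:slice} we conclude that
\[
\Big|\int_\Gamma(q-\bar q)\nu_n\Big|\le C\int_\Gamma\la x\ra^{-\tau}|\nu-e_n|\le C\sqrt\E .
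\]

Finally, $1+\bar q=\A_R/|D_R|$ and $0\le\psi\le2\sup|\bar q|\le CR^{-\tau}\le\frac12$. So
\[
\int_\Gamma(1+\bar q)\nu_n=\inf\A_R+\int_\Gamma\psi\,\nu_n\ge\inf\A_R+\int_\Gamma\psi-\tfrac12\E .
\]
With \eqref{eq:upper} and \eqref{eq:expand}, this gives $\frac12\E+\int_\Gamma\psi\le C+C\sqrt\E$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:height}
There is a constant $\Lambda$, independent of $R$ and $\Omega$, such that $|\Gamma\cap\{|z-t|>\Lambda\}|\le\Lambda$ for some $t\in\R$.
\end{lemma}

\begin{proof}
Choose $t$ so that each of $\{z>t\}$ and $\{z<t\}$ contains at most half of the area of $\Gamma$. Put
\[
W(s)=|\Gamma\cap\{z\ge s\}|,\qquad V(s)=\int_{D_R}\chi(y,s)\,dy .
\]
By \eqref{eq:gauss}, $V(s)=\int_{\Gamma\cap\{z\ge s\}}\nu_n$ for almost every $s$, so $W-\E\le V\le W$.

Suppose that $W(t+\ell)\ge2\E+1$ for some $\ell>0$. As $\E\le C$ and $R$ is large, we have $\frac12W\le V\le\frac34|D_R|$ almost everywhere on $(t,t+\ell)$. There the relative isoperimetric inequality in $D_R$ gives
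\[
1\le C\,W(s)^{-1+1/m}\int_{D_R}|D_y\chi(\cdot,s)| .
\]
Integrating in $s$, and using \eqref{eq:slice} and the Cauchy--Schwarz inequality, we get
\[
\ell^2\le C\E\int_{\Gamma\cap\{W(z)\ge1\}}W(z)^{-2+2/m}.
\]
By the definition of $W$, $|\Gamma\cap\{W(z)\le\sigma\}|\le\sigma$ for every $\sigma>0$. So the last integral is at most $\sum_{i\ge0}2^{i+1}2^{-i(2-2/m)}$, which is finite because $m\ge3$. Hence $\ell\le C$. The same argument, applied to $1-\chi$ and $-z$, treats the part of $\Gamma$ below $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Choose $r_0\ge2$ with $K\subset M_{r_0}$, and suppose that minimizers meet $K$ for arbitrarily large $R$. For these, $\mu(r_0)>0$. By Lemma \ref{lem:growth} there is $r_1$, independent of $R$, such that $|\Gamma\cap B_{r_1}|>\Lambda$ when $R>r_1$. So the height in Lemma \ref{lem:height} satisfies $|t|\le r_1+\Lambda$. Put $L=r_1+2\Lambda$. Then
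\[
|\Gamma\cap\{|z|\le L\}|\ge|D_R|-\Lambda\ge\tfrac12|D_R| .
\]
Lemma \ref{lem:excess} now gives $\min_{|s|\le L}\A_R(s)-\inf\A_R\le C$, contrary to Lemma \ref{lem:disks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schoen}]
The minimizers $\Sigma\cap C_{R_i}$ eventually contain a fixed point of $\Sigma$, so $\mass\le0$ by Theorem \ref{thm:drift}. The positive mass theorem \cite{SY79a,Sch89} states that each end of a complete AF manifold of dimension $3\le n\le7$ and order $\tau>\frac{n-2}2$, with nonnegative integrable scalar curvature, has positive mass unless the manifold is Euclidean space. Hence $M$ is isometric to $\R^n$.
\end{proof}

\appendix
\section{The hypotheses in the decay estimate}

The following examples show that Theorem \ref{thm:foliation}(2) requires the two conventions mentioned in the Introduction.

\emph{Higher derivatives.} Let $g$ be the pullback of $\bar g$ under
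\[
(y,z)\mapsto\big(y,\ z+c\la x\ra^{-\tau-5}\sin|x|^2\big),
\]
with $c>0$ small. This flat metric is AF of order $\tau$ with two derivatives. By uniqueness, the $\Sigma_t$ are the preimages of horizontal hyperplanes. Differentiating their equation shows that $|D^4u_t|$ is of size $|y|^{-\tau-1}$ along a sequence $|y|\to\infty$. So the estimate fails for $j=4$ and $\epsilon<2$.

\emph{The bound $\tau\le n-2$.} Let $g=\rho\,\bar g$, where $\rho=1+\la x\ra^{-\tau}$ and $\tau>n-2$. Apply Theorem \ref{thm:foliation} with order $n-2$. The minimal graph equation is
\[
\divv\frac{Du}{\sqrt{1+|Du|^2}}=\frac m2\,\frac{\partial_r\log\rho}{|x|}\,\frac{u-y\cdot Du}{\sqrt{1+|Du|^2}},\qquad r=|x| .
\]
Since $u_t-t$ and $|y||Du_t|$ are bounded uniformly in $t$, the right-hand side is negative everywhere for $u=u_t$ with $t$ large. The flux of $Du_t/\sqrt{1+|Du_t|^2}$ through large spheres is therefore bounded away from zero. So $|Du_t|$ is not $o(|y|^{2-n})$, and the estimate with exponent $\tau$ fails for $j=1$ and small $\epsilon$.

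\end{document}
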